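# Derivation of a nonlinear viscoelastic law for Brownian rigid particles in Stokes flows at fixed volume fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ rigid Brownian particles of arbitrary shape that rotate in a Stokes flow and interact through the exact many-body mobility. The volume fraction $\phi$ stays fixed as $n\to\infty$ and need not be small. We prove that the fluid velocity converges, at an algebraic rate, to the solution of a Stokes system whose extra stress is a nonlinear functional of the history of the velocity gradient. The result holds for data of any size, on a time interval of length $c\log(1/\phi)$. To first order in $\phi$, the functional gives the viscous and elastic stresses of the Doi model. As in the work of Höfer, Leocata and Mecherbet, inertia is neglected and the particle centers do not move. The main step is a Gaussian bound for the local strain rate, uniform in the number of particles.

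*Keywords:* homogenization, Stokes flows, viscoelasticity, Brownian particles, hydrodynamic interaction. *MSC:* 76M50, 76D07, 76A10, 60K35.

## 1 Introduction

A fluid that carries rigid Brownian particles remembers its past deformation. The flow aligns the particles, thermal noise undoes the alignment, and both processes produce stress. For dilute suspensions of rods this is described by the Doi model [DE88]. Without inertia and spatial diffusion, it reads

$$
\begin{aligned}
&\partial_tf+u\cdot\nabla_xf+\operatorname{div}_\xi(P_{\xi^\perp}\nabla u\,\xi f)=\mathrm{De}^{-1}\Delta_\xi f,\\
&-\Delta u+\nabla p=\operatorname{div}(\sigma_v+\sigma_e-F),\qquad \operatorname{div}u=0 .
\end{aligned}\tag{1.1}
$$

Here $f(t,x,\xi)$ is the density of particles with orientation $\xi\in\mathbb S^2$, $\mathrm{De}$ is the Deborah number, and $-\operatorname{div}F$ is a given force. The viscous stress $\sigma_v$ is linear in $\nabla u$, and the elastic stress $\sigma_e$ is a multiple of $\mathrm{De}^{-1}\int(3\xi\otimes\xi-\mathrm{Id})f\,d\xi$.

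Both stresses are proportional to the volume fraction $\phi$. If $\phi\to0$ as $n\to\infty$, they no longer act back on the particles, and the limit fluid is Newtonian at leading order. To obtain a viscoelastic fluid from particles of a given shape, one has to keep $\phi$ fixed. This paper treats that regime.

### 1.1 Previous mathematical results

Höfer, Leocata and Mecherbet [HLM22] derived the elastic stress from a microscopic model. They freeze the particle centers, let each orientation evolve as if the particle were alone, and assume $\phi\log n\to0$. They single out non-vanishing volume fractions as an open problem, and explain why a mean-field argument should fail there. Höfer, Mecherbet and Schubert [HMS22] confirmed this: two lattices with the same limiting density can make their particles rotate differently.

For non-Brownian particles, Höfer and Schubert [HS21] and Duerinckx [Due23] derived coupled models that contain the first-order stress. Their particles do move in space, but $\phi\log n$ has to be small.

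At fixed $\phi$, homogenization is well understood when the statistics of the particles are given, by work of Duerinckx and Gloria [DG21, DG22]. Bernou, Duerinckx and Gloria [BDG23] obtain a nonlinear steady law by prescribing the orientation statistics in terms of a mollified flow. The coupling of homogenization with the dynamics of the microstructure is listed as open in [Due23]. We know of no earlier derivation of a nonlinear constitutive law for interacting Brownian rigid particles at fixed volume fraction.

### 1.2 Heuristics

Each particle acts on the fluid as a force dipole, whose velocity gradient decays like $|x|^{-3}$. All length scales therefore contribute equally to the strain rate felt by another particle, and for unfavorable configurations this strain rate diverges with $n$. It is also the Lipschitz constant of the orientation dynamics. This is the obstacle that smallness of $\phi\log n$ removes.

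For random configurations the contributions of distant particles should cancel. However, the dynamics correlates the particles, and controlling these correlations requires a stability estimate, hence a bound on the strain rate.

We close this loop as follows. If the strain rate has Gaussian tails, its square grows only like $\log|x|$ away from a given particle. Such growth can be absorbed by a weight $|x|^{-\gamma(t)}$ with a slowly increasing exponent. The dynamics is then stable under perturbations of the noise, and this stability gives back the Gaussian tails.

### 1.3 Formal statement of the main results

We consider rigid no-slip particles with fixed centers, one in each cell of a cubic lattice, with random offsets. They rotate under the flow, under an external torque, and under Brownian torques that obey the many-body fluctuation–dissipation relation. The only restriction on their size is that each can rotate freely in its cell. For nearly spherical particles this allows any volume fraction below $\pi/6\approx0.52$.

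We first show that the stress in a periodic sample with prescribed mean velocity gradient $E(t)$ has an infinite-volume limit

$$\sigma_t[E,x]=\mu_t[E,x]\,E(t)+\sigma^e_t[E,x].$$

The excess viscosity $\mu_t$ and the elastic stress $\sigma^e_t$ depend on the history $E|_{[0,t]}$. The label $x$ records the local initial data and external torque. We then show that in an inhomogeneous flow the velocity converges to the solution of

$$-\Delta u+\nabla p=\operatorname{div}\big(\sigma_t[\nabla u(\cdot,x),x]-F\big),\qquad\operatorname{div}u=0. \tag{1.2}$$

Finally, we identify the first order of $\sigma_t$ in $\phi$ with the Doi stress.

### 1.4 Organization of the rest of the paper

Section 2 introduces the model and Section 3 states the results. Section 4 contains the deterministic estimates and Section 5 the Gaussian bound. The two limits are taken in Sections 6 and 7. Appendix A treats the dilute limit.

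## 2 The microscopic model

### 2.1 The particles

The reference particle $\mathcal B$ is a nonempty connected open subset of the unit ball. Fix $y_*\ge0$ and $r_*>0$ with $y_*+r_*<\frac12$. The state of a particle is

$$z=(y,R)\in Z:=[-y_*,y_*]^3\times SO(3)\subset\mathbb R^{12}.$$

For $0<r\le r_*$, the set $\mathcal B(z)=y+rR\mathcal B$ lies inside $Q=(-\frac12,\frac12)^3$.

Let $L$ be a power of two and $n=L^3$. Divide the torus $\mathbb T^3$ into the cells $x_i+L^{-1}Q$, where $x_i=i/L$ and $i\in(\mathbb Z/L\mathbb Z)^3$. Particle $i$ occupies $x_i+L^{-1}\mathcal B(z_i)$. We put $\phi=r^3<\frac18$, so that the particles fill the fraction $\phi|\mathcal B|$ of the volume.

### 2.2 The mobility matrix

For $z\in Z^n$, let $V(z)$ be the space of divergence-free $v\in H^1(\mathbb T^3)$ of mean zero that are rigid in every particle. Let $\Omega_i[v]$ be the angular velocity of $v$ in particle $i$. Given $F$ and torques $\tau\in\mathbb R^{3n}$, the Stokes flow around force-free particles is the field $u\in V(z)$ with

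$$\int\nabla u:\nabla v=\int F:\nabla v+\frac1n\sum_i\tau_i\cdot\Omega_i[v]\qquad\text{for all }v\in V(z).\tag{2.1}$$

We write $u=u^F+U\tau$. The mobility matrix is defined by $\mathcal M\tau=\Omega[U\tau]$. It is symmetric and positive definite.

For a trace-free matrix $A$, let $v^A$ be the flow with mean gradient $A$ and no forcing. Thus $v^A-Ax$ is periodic, $v^A$ is divergence-free and rigid in the particles, and $\int\nabla v^A:\nabla v=0$ for all $v\in V(z)$.

### 2.3 The dynamics

Let $\partial_{i\alpha}$ be the derivative with respect to rotating particle $i$ about the axis $\mathsf e_\alpha$. The dimensionless temperature is $\theta=\phi/\mathrm{De}$, which makes the rotational diffusivity of order $1/\mathrm{De}$.

Particle $i$ feels the external torque $\phi h_i$, where $h_i=h(t,x_i,z_i)$. The Brownian torques are white in time with covariance $2\theta\mathcal M^{-1}$. We use the standard kinetic interpretation [EM78, HÖ98]: for a linear map $\mathcal A$ depending smoothly on $z$,

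$$\mathcal A\tau\,dt:=\Big(\phi\mathcal Ah+\theta\sum_{j,\beta}\partial_{j\beta}(\mathcal A\,\mathsf e_{j\beta})\Big)dt+\sqrt{2\theta}\,\mathcal A\mathcal M^{-1/2}dB,\tag{2.2}$$

where $B$ is a Brownian motion in $\mathbb R^{3n}$. Writing $\omega^\times v=\omega\times v$, the system is

$$u_n=u^F+U\tau,\qquad d\Theta_i=\Omega_i[u_n]\,dt,\qquad dR_i=(\circ\,d\Theta_i)^\times R_i,\qquad dy_i=0.\tag{2.3}$$

Equivalently, $z$ is the diffusion with the Smoluchowski generator

$$\big(\Omega[u^F]+\phi\mathcal Mh\big)\cdot\partial+\theta\,\partial\cdot\mathcal M\partial .$$

The coefficients are smooth (see Lemma 4.1), so $z$ exists for all times and is unique.

The velocity $u_n$ contains white noise in time. We observe it through $\Gamma_i(t)$, the integral over $[0,t]$ of the average of $\nabla u_n$ over cell $i$. This integral is defined by (2.2).

## 3 Main results

### 3.1 Assumptions

- **(H1)** The numbers $r\in(0,r_*]$ and $\mathrm{De}\in(0,\infty]$ do not depend on $n$.
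- **(H2)** The functions $F(t,x)$ and $h(t,x,z)$ are smooth and bounded, with bounded derivatives.
- **(H3)** We have $z_i(0)=\Xi(x_i,\zeta_i)$. Here $\Xi$ is a Lipschitz map into $Z$, and the $\zeta_i$ are independent finite-dimensional standard Gaussian vectors, independent of $B$.

Assumption (H3) covers, for instance, uniformly distributed offsets together with orientations drawn from a smooth positive density that varies with $x$. By *the data* we mean $\mathcal B,y_*,r_*,\mathrm{De},F,h,\Xi$, but not $r$.

### 3.2 The constitutive law

Fix $x\in\mathbb T^3$, a power of two $\ell$, and a continuous path $E$ of trace-free matrices. The *rheometer* of side $\ell$ is the system (2.3) with $L=\ell$, with $u^F$ replaced by $v^{E(t)}$, and with $x_i$ replaced by $x$ in $h$ and $\Xi$. Let $f^\ell_t$ be the law of $z_0(t)$. For trace-free $A,A'$ define

$$
\begin{aligned}
A:\mu^\ell_tA'&=\mathbb E\int\nabla v^A:\nabla v^{A'}-A:A',\\
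A:\sigma^{e,\ell}_t&=-\ell^{-3}\,\mathbb E\sum_{i,\alpha}(\phi h_{i\alpha}+\theta\partial_{i\alpha})\,\Omega_{i\alpha}[v^A].
\end{aligned}\tag{3.1}
$$

The term with $\theta$ is Batchelor's expression for the Brownian stress [Bat77].

**Theorem 3.1.** *There are $c_0,\kappa>0$, depending only on the data, with the following property. Let $M\ge1$ and*

$$M^2T\le c_0\log(1/\phi).\tag{3.2}$$

*For $|E|\le M$ and $t\le T$ there are $\mu_t[E,x]$, $\sigma^e_t[E,x]$ and $f_t[E,x]$ such that*

$$|\mu_t^\ell-\mu_t|+|\sigma_t^{e,\ell}-\sigma^e_t|+\mathcal W_2(f^\ell_t,f_t)\le C_*\ell^{-\kappa},$$

*where $\mathcal W_2$ is the Wasserstein distance and $C_*$ is independent of $\ell,t,E,x$. The limits are continuous in $(t,E,x)$, and $\mu_t$ is symmetric and nonnegative.*

We set $\sigma_t[E,x]=\mu_t[E,x]E(t)+\sigma^e_t[E,x]$.

### 3.3 Convergence results

**Theorem 3.2.** *There are $M\ge1$ and $\kappa>0$, depending only on the data, such that the following holds for every $r\in(0,r_*]$, with $T=c_0M^{-2}\log(1/\phi)$.*

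*(i) System (1.2) has exactly one solution on $[0,T]$ of mean zero whose gradient is continuous and bounded by $M$. Moreover $\nabla u\in L^\infty(0,T;C^{1/4})$.*

*(ii) For all Lipschitz functions $\Psi\colon\mathbb T^3\to\mathbb R^{3\times3}$ and $\Phi\colon\mathbb T^3\times Z\to\mathbb R$, and all $t\le T$,*

$$\mathbb E\Big|\frac1n\sum_i\Psi(x_i):\Gamma_i(t)-\int_0^t\!\!\int\Psi:\nabla u\Big|\le C_*n^{-\kappa},$$

$$\mathbb E\Big|\frac1n\sum_i\Phi(x_i,z_i(t))-\iint\Phi(x,\cdot)\,df_t[\nabla u(\cdot,x),x]\,dx\Big|\le C_*n^{-\kappa},$$

*with $C_*$ independent of $n$ and $t$.*

To compare with (1.1), consider a single force-free particle $R\mathcal B$ in $\mathbb R^3$. Let $q_\infty(R)A$ be its stresslet and $J_\infty(R)A$ its angular velocity when it is torque-free in the flow $Ax$. Let $m_\infty(R)$ be its rotational mobility.

**Proposition 3.3.** *Fix $T$, $E$ and $x$. Let $(y,R(t))$ start from $\Xi(x,\zeta_0)$ and have the generator $(J_\infty E+m_\infty h)\cdot\partial+\mathrm{De}^{-1}\partial\cdot m_\infty\partial$. As $r\to0$, the law $f_t$ converges to that of $(y,R(t))$, and*

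$$\sigma_t[E,x]=\phi\,\mathbb E\Big[q_\infty E(t)-\sum_\alpha(h_\alpha+\mathrm{De}^{-1}\partial_\alpha)J_{\infty,\alpha}^*\Big]+o(\phi).$$

*If $\mathcal B$ is symmetric about $\mathsf e_3$ with Bretherton constant $\beta$, and $h=0$, then with $\xi=R\mathsf e_3$,*

$$\sigma_t[E,x]=\phi\,\mathbb E[q_\infty]E(t)+\frac{\phi\beta}{\mathrm{De}}\,\mathbb E[3\xi\otimes\xi-\mathrm{Id}]+o(\phi).$$

### 3.4 Notation

Constants $C$ depend only on the data. Constants $C_*$ may also depend on $r,M,T$ and on test functions. No constant depends on $L$ or $\ell$.

From Section 4 on we dilate by $L$. The torus $\mathbb T_L$ then has unit cells $Q_i=i+Q$, the factor $1/n$ in (2.1) disappears, and gradients and angular velocities are unchanged.

For a matrix field $w$, we write $w_i$ for its restriction to $Q_i$, $|w_i|$ for the $L^2$ norm of this restriction, and $\operatorname{Av}w$ for the spatial mean. For fields and for sequences indexed by cells,

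$$\|w\|^2=\sum_i|w_i|^2,\qquad\|w\|_\gamma^2=\sum_i\langle i\rangle^{-\gamma}|w_i|^2,\qquad[\![w]\!]^2=L^{-3}\,\mathbb E\|w\|^2 .$$

Here $\langle i\rangle=2+\operatorname{dist}(i,i_0)$, with $i_0=0$ unless stated otherwise. The Hilbert–Schmidt norm is $\|\cdot\|_{HS}$. Finally, $\|X\|_{\psi_2}=\inf\{K:\mathbb Ee^{X^2/K^2}\le2\}$.

### 3.5 Outline of the proof of the main results

We first eliminate the interior of each cell. The rigid particles become a bounded coefficient that depends smoothly on $z$, and the resulting operator is bounded in slightly weighted $L^2$ spaces. No dilute expansion is involved. Proposition 5.1 then carries out the argument of Subsection 1.2. Both theorems follow by comparing a large system with a patchwork of independent rheometers.

Several ingredients have precedents. The weighted bound is of Meyers type [Mey63]. The logarithmic stability argument is in the spirit of Yudovich [Yud63] and of Fritz and Dobrushin [FD77]. Concentration is deduced from stability under shifts of the noise in [DGW04]. Self-improving sensitivity estimates for correctors are central to [GNO20]. The new point is that these arguments close when the law of the medium is itself produced by the unbounded field being estimated.

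### 3.6 Limitations and possible generalizations

As in [HLM22], the translational velocities are computed but are not used to move the centers. This is a real simplification. It keeps the particles apart, and it is the reason why (1.2) contains no transport of the microstructure and is not frame indifferent. We do not treat moving centers or fluid inertia.

Some statistical assumption on the centers, such as (H3), is needed, because the limit depends on their arrangement [HMS22].

The time $T$ is positive for every admissible $\phi$ and tends to infinity as $\phi\to0$. We do not know whether the result holds for all times at fixed $\phi$.

## 4 Reduction to a uniformly elliptic problem

### 4.1 The cell operators

Let $\mathfrak H=L^2(Q;\mathbb R^{3\times3})$. Let $V_0$ be the space of divergence-free fields in $H^1_0(Q)$, and $V_0(z)$ the subspace of those that are rigid in $\mathcal B(z)$. For $e\in\mathfrak H$, let $\nabla v_e$ be its orthogonal projection onto the gradients of Stokes solutions,

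$$\{\nabla v: v\in H^1(Q),\ \operatorname{div}v=0,\ \nabla v\perp\nabla V_0\}.$$

Let $\varphi_{z,e}\in V_0$ be the field of least Dirichlet energy for which $v_e+\varphi_{z,e}$ is rigid in $\mathcal B(z)$. For $\tau\in\mathbb R^3$, let $\psi_{z,\tau}\in V_0(z)$ solve $\int\nabla\psi_{z,\tau}:\nabla\psi=\tau\cdot\Omega[\psi]$ for all $\psi\in V_0(z)$. Define

$$\langle e,q(z)e'\rangle=\int\nabla\varphi_{z,e}:\nabla\varphi_{z,e'},\qquad J(z)e=\Omega[v_e+\varphi_{z,e}],\qquad m(z)\tau=\Omega[\psi_{z,\tau}].$$

**Lemma 4.1.** *The maps $q,J,m$ are smooth, $q\ge0$, and*

$$\|q\|_{C^2(Z;HS)}\le C\phi,\qquad\|J\|_{C^2}+\|\phi m\|_{C^2}\le C,\qquad\phi m\ge C^{-1}.$$

*Proof.* Choose $d>0$ with $y_*+r_*+3d<\frac12$ and put $Q'=(1-d)Q$. By interior regularity, $e\mapsto\nabla v_e|_{Q'}$ is bounded into every $H^k(Q')$. It is therefore Hilbert–Schmidt into each of these spaces. Since $\varphi_{z,e}$ and $J(z)e$ depend only on this restriction, it suffices to estimate $q$ and $J$ when $\|\nabla v_e\|_{H^5(Q')}\le1$.

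Fix $\hat z=(\hat y,\hat R)$. For $z$ near $\hat z$, the rigid motion taking $\mathcal B(\hat z)$ to $\mathcal B(z)$ is the time-one map of a small rigid vector field. Write this field as a curl, cut off its potential, and let $X_z$ be the resulting time-one map. Then $X_z$ preserves volume, is rigid on $B(\hat y,r_*+d)$, equals the identity outside $B(\hat y,r_*+2d)$, and is smooth in $z$ uniformly in $r$ and $\hat z$.

The transform $\varphi\mapsto(\nabla X_z)^{-1}\varphi\circ X_z$ preserves $V_0$ and maps $V_0(z)$ onto $V_0(\hat z)$. It turns the Dirichlet form into a uniformly coercive form $\mathfrak a_z$ with bounded derivatives in $z$.

Let $B'=B(\hat y,(1+d)r)$. A cutoff and a correction of the divergence give a linear operator $\mathsf E$, from divergence-free fields on $B'$ to $V_0$, such that $v+\mathsf Ev$ is constant on $B(\hat y,r)$. By scaling, $\|\nabla\mathsf Ev\|_{L^2}\le C\|\nabla v\|_{L^2(B')}$.

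If $\tilde v$ is the transform of $v_e$, then the transform of $\varphi_{z,e}$ is $\mathsf E\tilde v$ minus its $\mathfrak a_z$-orthogonal projection onto the fixed space $V_0(\hat z)$. Together with two derivatives in $z$, it is therefore bounded in $V_0$ by $Cr^{3/2}$.

The angular velocity is the mean of $\frac12\operatorname{curl}$ over the particle, a functional of norm at most $Cr^{-3/2}$ on $V_0$. Hence the transform of $\psi_{z,\tau}$ is bounded in the same sense by $Cr^{-3/2}|\tau|$. This proves the upper bounds. Smoothness follows in the same way with larger $k$.

For the lower bound, use
$$\tau\cdot m(\hat z)\tau=\max_{\psi\in V_0(\hat z)}\big(2\tau\cdot\Omega[\psi]-\|\nabla\psi\|_{L^2}^2\big)$$
and test with multiples of $\mathsf E(\tau\times(\cdot-\hat y))$. $\square$

The same transform, applied in every cell, shows that all coefficients in (2.3) are smooth in $z$.

### 4.2 The reduced system

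Let $q,J,m$ act cell by cell. Let $\Pi$ be the orthogonal projection of $L^2(\mathbb T_L;\mathbb R^{3\times3})$ onto the gradients of periodic divergence-free fields. Its symbol is $A\mapsto(\mathrm{Id}-\hat k\otimes\hat k)A(\hat k\otimes\hat k)$ for $k\ne0$, where $\hat k=k/|k|$, and it vanishes at $k=0$. Put

$$\mathbf a=1+q,\qquad\Lambda=1+\sup_Z\|q\|,\qquad\mathbf b=1-\mathbf a/\Lambda,\qquad\mathcal G=\Lambda^{-1}(1-\Pi\mathbf b)^{-1}\Pi .$$

Then $0\le\mathbf b\le1-\Lambda^{-1}\le1-C^{-1}$. The field $w=\mathcal Gk$ is the unique element of the range of $\Pi$ with $\Pi(\mathbf aw-k)=0$. Consequently

$$\mathcal G=\mathcal G^*=\mathcal G\mathbf a\mathcal G,\qquad\|\mathcal G\|\le1,\qquad\partial_{j\beta}\mathcal G=-\mathcal G(\partial_{j\beta}q)\mathcal G.$$

**Lemma 4.2.** *Let $F$ be constant in each cell. Put $u=v^A+u^F+U\tau$ and $w=A+\mathcal G(F+J^*\tau-qA)$. Then*

$$\Omega_i[u]=J(z_i)w_i+m(z_i)\tau_i,\qquad\int_{Q_i}\nabla u=\int_{Q_i}w.$$

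*Moreover $\int\nabla v^A:\nabla v^{A'}=\langle w^A,\mathbf aw^{A'}\rangle$, where $w^A=A-\mathcal GqA$.*

*Proof.* We have $\Pi(\mathbf aw-F-J^*\tau)=0$, and $q$ and $J$ vanish on $\nabla V_0$. Testing with $\nabla V_0$ in each cell shows that $w=\nabla v$, where $v$ solves the Stokes equations in each cell. The field
$$\tilde u=v+\sum_i(\varphi_{z_i,w_i}+\psi_{z_i,\tau_i})$$
is rigid in all particles.

Any $u'\in V(z)$ splits as $v'+\sum_i(\varphi_{z_i,\nabla v'}+\psi_i')$. Here $v'$ is the cellwise Stokes extension of the trace of $u'$ on the faces, and $\psi'_i\in V_0(z_i)$. The three kinds of terms are mutually orthogonal for the Dirichlet form. Hence

$$\int\nabla\tilde u:\nabla u'=\langle\mathbf aw,\nabla v'\rangle+\sum_i\tau_i\cdot\Omega[\psi_i']=\int F:\nabla u'+\sum_i\tau_i\cdot\Omega_i[u'].$$

So $\nabla\tilde u=\nabla u$. The assertions follow, since the $\varphi$ and $\psi$ terms vanish on the faces. $\square$

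Let $J^*_{i\alpha}$ be the field, supported in $Q_i$, that represents $w\mapsto(J(z_i)w_i)_\alpha$. Put $g_{i\alpha}=\mathcal GJ_{i\alpha}^*$. By Lemma 4.2,

$$\mathcal M_{i\alpha,j\beta}=\delta_{ij}m_{\alpha\beta}(z_i)+\langle J^*_{i\alpha},g_{j\beta}\rangle=\delta_{ij}m_{\alpha\beta}(z_i)+\langle g_{i\alpha},\mathbf ag_{j\beta}\rangle.$$

Differentiating $g_{j\beta}$ gives $\sum_{j,\beta}(\phi h_{j\beta}+\theta\partial_{j\beta})g_{j\beta}=\mathcal Gs$, where

$$s_j=\sum_\beta\Big(\phi h_{j\beta}J^*_{j\beta}+\theta\,\partial_{j\beta}J^*_{j\beta}-\theta(\partial_{j\beta}q)g_{j\beta}\Big).$$

For mean gradient $E(t)$ and cellwise constant $F$, define

$$w=E+\mathcal G(F+s-qE),\quad\text{equivalently}\quad w=E+\Pi\big(\mathbf bw+\Lambda^{-1}(F+s)\big).\tag{4.1}$$

By (2.2), the drift of $\Gamma_i$ is $\int_{Q_i}w$. The drift of $\Theta_i$ is $J(z_i)w_i+\hat c_i$, where

$$\hat c_{i\alpha}=\phi(m(z_i)h_i)_\alpha+\theta\sum_\beta\big(\partial_\beta m_{\alpha\beta}(z_i)+\langle\partial_{i\beta}J^*_{i\alpha},g_{i\beta}\rangle\big).$$

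The law of $z$ does not change if we replace the martingale part of $\Theta_{i\alpha}$ by

$$dN_{i\alpha}=\big(\sqrt{2\theta m(z_i)}\,dB_i\big)_\alpha+\sqrt{2\theta}\,\langle\mathbf a^{1/2}g_{i\alpha},dW\rangle,$$

which has the same covariance. Here $W=(W_i)$ consists of independent cylindrical Wiener processes on $\mathfrak H$. With $\mathcal W=(B,W)$, we obtain the Itô equation

$$dz_i=(\mathcal J(z_i)w_i+c_i)\,dt+\Sigma_i\,d\mathcal W.\tag{4.2}$$

Its $y$-components vanish, and its $R$-components are

$$\mathcal J(z)e=(J(z)e)^\times R,\qquad c_i=\Big(\hat c_i^\times+\theta\sum_{\alpha,\beta}\mathcal M_{i\alpha,i\beta}\mathsf e_\alpha^\times\mathsf e_\beta^\times\Big)R_i,\qquad\Sigma_i\,d\mathcal W=(dN_i)^\times R_i.$$

By Lemma 4.1,

$$\|g_{i\alpha}\|+|c_i|+\phi^{-1}|s_i|+\|\Sigma_i\|_{HS}+\|\Sigma\|_{\mathrm{op}}\le C.\tag{4.3}$$

Since $\partial_{i\alpha}w^A=-\mathcal G(\partial_{i\alpha}q)w^A$, the definitions (3.1) become

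$$\mu^\ell A=\mathbb E\operatorname{Av}(qw^A),\qquad A:\sigma^{e,\ell}=-\mathbb E\operatorname{Av}(w^A:s).$$

By the symmetry of $\mathcal G$, it follows that

$$\mu^\ell A+\sigma^{e,\ell}=\mathbb E\operatorname{Av}\big(q(w^A+\mathcal Gs)-s\big).\tag{4.4}$$

The form $\mu^\ell$ is nonnegative, because $\mathbf a\ge1$ and $\operatorname{Av}w^A=A$.

### 4.3 Weighted estimates

**Lemma 4.3.** *There is $\gamma_0\in(0,1]$, depending only on the data, such that $\Pi$, $(1-\Pi\mathbf b)^{-1}$ and $\mathcal G$ have norm at most $C$ with respect to $\|\cdot\|_\gamma$, for all $|\gamma|\le\gamma_0$.*

*Proof.* The weights $\langle i\rangle^{\pm1}$ belong to the Muckenhoupt class $A_2$, uniformly in $L$. The Calderón–Zygmund operator $\Pi$ thus has norm at most some $C_0$ for $\gamma=\pm1$ [CF74]. Its norm is at most $1$ for $\gamma=0$, and interpolation with change of measure [SW58] gives the bound $C_0^{|\gamma|}$.

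The operator $\mathbf b$ commutes with the weights. Choose $\gamma_0$ with $C_0^{\gamma_0}(1-C^{-1})<1$ and sum the Neumann series. $\square$

Let $A_1,\dots,A_8$ be an orthonormal basis of the trace-free matrices. Put

$$\chi^0=\mathcal Gs,\qquad\chi^k=w^{A_k}-A_k,\qquad Y_i^2=\sum_{k=0}^8|\chi^k_i|^2 .$$

Then

$$\|Y\|^2\le C\phi^2L^3.\tag{4.5}$$

If $F=0$ and $|E|\le M$, then $w=w^E+\chi^0$, and so $|w_i|\le CM(1+Y_i)$.

The next lemma involves the field $Y$ of only one of the two configurations. This is essential below.

**Lemma 4.4.** *Let $z,z'\in Z^n$ and $\delta_i=|z_i-z'_i|$. Primes denote evaluation at $z'$. For $|\gamma|\le\gamma_0$,*

$$\|c-c'\|^2_\gamma+\phi^{-2}\|s-s'\|_\gamma^2+\sum_i\langle i\rangle^{-\gamma}\|\Sigma_i-\Sigma_i'\|_{HS}^2\le C\|\delta\|_\gamma^2,\tag{4.6}$$

$$\|\chi^k-\chi'^k\|_\gamma\le C\phi\,\|(1+Y')\delta\|_\gamma .\tag{4.7}$$

*If $F=0$ and $|E|\le M$, then also*

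$$\|w-w'\|_\gamma+\|\mathcal Jw-\mathcal J'w'\|_\gamma\le CM\|(1+Y')\delta\|_\gamma.\tag{4.8}$$

*Proof.* Let $\omega$ be multiplication by $\langle i\rangle^{-\gamma}$. Let $k$ be a symmetric cellwise operator with $\|k_j\|_{HS}\le C\delta_j$. By Lemma 4.3,

$$\sum_{i,\alpha}\langle i\rangle^{-\gamma}\|kg'_{i\alpha}\|^2=\|\omega^{1/2}J'\mathcal G'k\|_{HS}^2\le C\|\omega^{1/2}k\|^2_{HS}\le C\|\delta\|_\gamma^2.$$

This applies to $k=q-q'$. It also applies to $k=\mathbf a^{1/2}-\mathbf a'^{1/2}$, because the square root is Lipschitz in the Hilbert–Schmidt norm on operators that are at least $1$. Now

$$g_{i\alpha}-g'_{i\alpha}=\mathcal G\big(J^*_{i\alpha}-J'^*_{i\alpha}-(q-q')g'_{i\alpha}\big).$$

Therefore

$$\sum_{i,\alpha}\langle i\rangle^{-\gamma}\big(\|g_{i\alpha}-g'_{i\alpha}\|^2+\|\mathbf a^{1/2}g_{i\alpha}-\mathbf a'^{1/2}g'_{i\alpha}\|^2\big)\le C\|\delta\|_\gamma^2.$$

The quantities $c_i$, $\phi^{-1}s_i$ and $\Sigma_i$ are affine in $g_i$ or $\mathbf a^{1/2}g_i$, with coefficients that are bounded Lipschitz functions of $z_i$. This gives (4.6).

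Estimate (4.7) follows from Lemma 4.3 and the identities

$$\chi^0-\chi'^0=\mathcal G\big(s-s'-(q-q')\chi'^0\big),\qquad w^A-w'^A=-\mathcal G(q-q')w'^A.$$

Finally, (4.8) follows from (4.7) and $\mathcal Jw-\mathcal J'w'=\mathcal J(w-w')+(\mathcal J-\mathcal J')w'$. $\square$

## 5 Gaussian bounds for the local strain

In this section $z$ is a rheometer of side $\ell$, with $|E|\le M$, and (3.2) holds. The law of $z$ is invariant under lattice translations. By (4.5), $\mathbb EY_i^2\le C\phi^2$.

Suppose that $\|Y_i\|_{\psi_2}\le K$, and let $\delta$ be any random variable bounded by $\operatorname{diam}Z$. Distinguishing whether $Y_i^2\le\lambda K^2$ gives, for all $\lambda\ge0$,

$$\mathbb E[(1+Y_i^2)\delta^2]\le(1+\lambda K^2)\,\mathbb E\delta^2+CK^2e^{-\lambda/2}.\tag{5.1}$$

**Proposition 5.1.** *If $c_0$ is small enough, then*

$$\sup_{t\le T}\|Y_0(t)\|_{\psi_2}\le C\phi^{1/2}.$$

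*Moreover, for $t\le T$ and $|A|\le M$, the average of $P=\mathbf b(w^A+\chi^0)+\Lambda^{-1}s$ over any cube of $\rho^3$ cells has variance at most $C_*\rho^{-2}$.*

*Proof.* **Step 1: Shifting the noise.** Extend $\mathcal W$ to $[-1,T]$, adding components whose increments over $[-1,0]$ are the $\zeta_i$. Let $\eta$ be progressively measurable with $H=\mathbb E\int_{-1}^T\|\eta\|^2dt<\infty$. For a functional $X$ of $\mathcal W$, let $X^\eta$ be its value at $\mathcal W+\int\eta$.

The Boué–Dupuis formula ([BD98], and [BuD00] for cylindrical noise) states that, for bounded measurable $X$,

$$\log\mathbb Ee^X=\sup_\eta\big(\mathbb EX^\eta-H/2\big).$$

Suppose that $\mathbb EX^\eta\le a+b\sqrt{1+H}$ for all $\eta$, with $a,b\ge0$. Then $\log\mathbb Ee^{\lambda X}\le\lambda(a+b)+\lambda^2b^2/2$ for $\lambda>0$, and hence

$$\|\max(X,0)\|_{\psi_2}\le C(a+b).\tag{5.2}$$

For fixed $\ell$, all functionals used below are bounded.

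The process $z^\eta$ solves (4.2) with the additional drift $\Sigma\eta$. Put $\delta_i=|z_i^\eta-z_i|$. By (H3), $\mathbb E\|\delta(0)\|^2\le CH$. Below, $Y$ always refers to the unshifted process.

**Step 2: Stability under the shift.** Fix $t_1\le T$ and let $K=K(t_1)=\sup_{t\le t_1}\|Y_0(t)\|_{\psi_2}$, which is finite. Put $\gamma(t)=C_1M^2K^2t$, with $C_1$ chosen below, and assume for now that

$$C_1M^2K(t_1)^2\,t_1\le\gamma_0/2.\tag{5.3}$$

Itô's formula, Lemma 4.4 and (4.3) give, for $t\le t_1$,

$$\frac d{dt}\mathbb E\|\delta\|^2_{\gamma(t)}\le-\dot\gamma\sum_i\langle i\rangle^{-\gamma}\log\langle i\rangle\,\mathbb E\delta_i^2+CM^2\,\mathbb E\|(1+Y)\delta\|_\gamma^2+C\,\mathbb E\|\eta\|^2.$$

Apply (5.1) at site $i$ with $\lambda=8\log\langle i\rangle$. If $C_1$ is large, depending only on the data, the logarithmic terms are absorbed by the first sum. Since $\sum_i\langle i\rangle^{-4}\le C$, the right-hand side is at most

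$$CM^2\,\mathbb E\|\delta\|^2_\gamma+CM^2K^2+C\,\mathbb E\|\eta\|^2.$$

Gronwall's inequality and (5.3) yield

$$\mathbb E\|\delta(t)\|_{\gamma_0/2}^2\le\mathcal E\,(1+H),\qquad\mathcal E:=Ce^{CM^2T}\ge1.\tag{5.4}$$

The constant $\mathcal E$ does not depend on $K$.

**Step 3: The Gaussian bound.** Let $\rho\ge2$. For $\langle i\rangle\le\rho$ we use only $\delta_i\le C$ and $\mathbb EY_i^2\le C$. For $\langle i\rangle>\rho$ we use (5.1) as in Step 2, together with

$$\langle i\rangle^{-\gamma_0}\log\langle i\rangle\le C\rho^{-\gamma_0/4}\langle i\rangle^{-\gamma_0/2}.$$

With (5.4), this gives

$$\mathbb E\|(1+Y)\delta\|^2_{\gamma_0}\le C\rho^3+C(1+K^2)\rho^{-\gamma_0/4}\mathcal E\,(1+H).\tag{5.5}$$

By (4.7), $Y_0^\eta\le Y_0+C\phi\|(1+Y)\delta\|_{\gamma_0}$. Applying (5.2) to $X=Y_0(t)$ for each $t\le t_1$, we find

$$K\le C\phi\rho^{3/2}+C\phi(1+K)\rho^{-\gamma_0/8}\mathcal E^{1/2}.$$

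Choose $\rho=(C'\mathcal E)^{4/\gamma_0}$, with $C'$ so large that the coefficient of $K$ on the right is at most $\frac12$. For small $c_0$, condition (3.2) then gives

$$K(t_1)\le C\phi\,e^{CM^2T}\le C\phi^{1/2}.\tag{5.6}$$

**Step 4: Removing (5.3).** For fixed $\ell$, the process $Y_0$ is bounded and has continuous paths. Hence $K(t_1)$ is continuous in $t_1$.

Condition (5.3) holds at $t_1=0$. Whenever it holds, (5.6) and (3.2) bound its left-hand side by $Cc_0\phi\log(1/\phi)$, which is at most $\gamma_0/4$ for small $c_0$. So (5.3) holds up to $t_1=T$. This proves the first assertion.

**Step 5: The variance.** Place $i_0$ in the cube, and let $X$ be a component of the average of $P$ over the cube. By Lemma 4.4,

$$|X^\eta-X|^2\le C\rho^{\gamma_0-3}\|P^\eta-P\|_{\gamma_0}^2\le C_*\rho^{-2}\|(1+Y)\delta\|_{\gamma_0}^2 .$$

By (5.5), used with radius $2$, the expectation of the last norm is at most $C_*(1+H)$. Now apply (5.2) to $\pm(X-\mathbb EX)$. $\square$

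From now on, $K=C\phi^{1/2}$ denotes the bound in Proposition 5.1. By decreasing $c_0$ we may assume that

$$CM^2K^2T\le\tfrac18,\qquad\phi\,e^{CM^2T}\le1\tag{5.7}$$

for each of the finitely many constants $C$ that occur below.

**Lemma 5.2.** *Run two rheometers of side $\ell$ with the same noise and with parameters $(E,x)$ and $(E',x')$, where $|E|,|E'|\le M$. Let $\Delta(t)^2=\mathbb E|z_0(t)-z_0'(t)|^2$. For every $\lambda\ge0$,*

$$\Delta(t)^2\le Ce^{CM^2T}\Big(e^{\frac{\lambda t}{8T}}\big(|x-x'|^2+e^{-\lambda/2}\big)+\int_0^te^{\frac{\lambda(t-t')}{8T}}|E-E'|^2(t')\,dt'\Big),\tag{5.8}$$

$$|\mu_t^\ell-\mu_t'^\ell|+|\sigma_t^{e,\ell}-\sigma_t'^{e,\ell}|\le C\phi\big(\Delta(t)+|x-x'|\big).\tag{5.9}$$

*Moreover $|\mu^\ell_t|+|\sigma^{e,\ell}_t|\le C\phi$, and $\mu^\ell_t,\sigma_t^{e,\ell},f^\ell_t$ are $\frac12$-Hölder in $t$ with constant $C_*$.*

*Proof.* At a fixed configuration, changing the parameters changes $w$ and $c$ by at most $C(|E-E'|+|x-x'|)$ in the norm $[\![\cdot]\!]$. Itô's formula, Lemma 4.4 with $\gamma=0$, and (5.1) give

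$$\frac d{dt}\Delta^2\le CM^2(1+\lambda K^2)\Delta^2+CM^2K^2e^{-\lambda/2}+C|E-E'|^2+C|x-x'|^2.$$

Since $\Delta(0)\le C|x-x'|$, estimate (5.8) follows from (5.7).

Next, the equations for $w^A$ and $\chi^0$ give

$$A:(\mu^\ell-\mu'^\ell)A'=\mathbb E\operatorname{Av}\big(w^A:(q-q')w'^{A'}\big),$$

$$A:(\sigma^{e,\ell}-\sigma'^{e,\ell})=\mathbb E\operatorname{Av}\big(\chi'^0:(q-q')w^A-w^A:(s-s')\big).$$

The fourth moments of $Y_0$ and $Y'_0$ are bounded by $C$. Hölder's inequality and (4.6) therefore yield (5.9).

The same identities, applied at two times of one rheometer, give the regularity in time, since $\mathbb E|z_0(t)-z_0(t')|^2\le C_*|t-t'|$. The bound $C\phi$ follows from (4.3)–(4.5). $\square$

Let $\varepsilon=\sup|E-E'|+|x-x'|\le1$. The choice $\lambda=4\log(1/\varepsilon)$ in (5.8) gives

$$\Delta\le C_*\varepsilon^{3/4}.\tag{5.10}$$

## 6 Passage to the limit in the rheometer

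Divide $\mathbb T_L$ into cubes $\square$ of $\ell^3$ cells, where $\ell\le L$ is a power of two. Regard each cube as a torus, and let $\Pi^\oplus$ be the direct sum of the corresponding projections.

Let $\rho_1$ and $\rho_2$ be the largest powers of two not exceeding $\ell^{1/3}$ and $\ell^{2/3}$. Let $S$ be the union of the cells within distance $2\rho_2$ of a face of a cube. Let $\mathsf A$ be the operator that averages over the dyadic subcubes of side $\rho_1$.

**Lemma 6.1.** *For every field $k$,*

$$\|(\Pi-\Pi^\oplus)k\|\le C\big(\|k1_S\|+\|\mathsf Ak\|+\ell^{-1/3}\|k\|\big).$$

*Proof.* Take $\vartheta\in C_c^\infty(B(0,1))$ with $\vartheta(0)=1$. Multiply the whole-space kernel of $\Pi$ by $\vartheta(\cdot/\rho_2)$. Convolution with the result defines $\Pi_0$ on $\mathbb T_L$ and $\Pi_0^\oplus$ on the cubes. Both are bounded on $L^2$, and they agree on fields that vanish on $S$.

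Their symbol is the symbol $\hat\Pi$ convolved with a Schwartz function of integral one and width $1/\rho_2$. We have $|\hat\Pi(p)-\hat\Pi(p-p')|\le C|p'|/|p|$. Hence the symbols of $\Pi-\Pi_0$ and $\Pi^\oplus-\Pi^\oplus_0$ are bounded by $C(1+\rho_2|p|)^{-1}$.

By Poincaré's inequality, $\|k-\mathsf Ak\|_{\dot H^{-1}}\le C\rho_1\|k\|$, both on $\mathbb T_L$ and on the cubes. So each of these two operators, applied to $k$, has norm at most $C\|\mathsf Ak\|+C(\rho_1/\rho_2)\|k\|$. $\square$

Let $z$ solve (4.1)–(4.2) on $\mathbb T_L$, with labels $x_i$ and with an additional adapted drift $\mathsf d$ tangent to $Z^n$.

In each cube, run a rheometer with parameters $(E_\square,x_\square)$, where $|E_\square|\le M$. Drive it with the $\zeta_i,B_i,W_i$ of that cube. Bars denote the quantities belonging to this patchwork. In particular, $\bar E$ and $\bar\sigma$ are the fields equal to $E_\square$ and $\mu^\ell E_\square+\sigma^{e,\ell}$ on $\square$. Put

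$$\varepsilon=\ell^{-\gamma_0/12}+\max_\square\max_{i\in\square}|x_i-x_\square|+\sup_{t\le T}\Big([\![\bar E-E-\Pi\bar E]\!]+[\![\Pi(\bar E+\bar\sigma-F)]\!]+[\![\mathsf d]\!]\Big).$$

**Proposition 6.2.** *If $\varepsilon\le1$, then for all $t\le T$,*

$$[\![z-\bar z]\!]+[\![w-\bar w]\!]+[\![s-\bar s]\!]\le C_*\varepsilon^{1/2}.$$

*Proof.* Let $\delta_i=|z_i-\bar z_i|$ and $\Delta=[\![\delta]\!]$.

**Step 1: The Brownian terms.** Extend $\bar g_{i\alpha}$ by zero outside its cube, and put $\pi=\bar{\mathbf b}\bar g_{i\alpha}+\Lambda^{-1}\bar J^*_{i\alpha}$. Then $\bar g_{i\alpha}=\Pi^\oplus\pi$. Let $g_{i\alpha}(\bar z)$ be the corresponding field on $\mathbb T_L$ for the configuration $\bar z$. It satisfies

$$g_{i\alpha}(\bar z)-\bar g_{i\alpha}=(1-\Pi\bar{\mathbf b})^{-1}(\Pi-\Pi^\oplus)\pi .$$

Lemma 4.3, applied in the cube with $i_0=i$, gives $\|\pi\|_{-\gamma_0}\le C$. If $\operatorname{dist}(i,S)\ge\rho_2$, then $\|\pi1_S\|\le C\rho_2^{-\gamma_0/2}$. Splitting $\pi$ at distance $\rho_1^{1/2}$ from $i$ gives
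$$\|\mathsf A\pi\|\le C(\rho_1^{-3/4}+\rho_1^{-\gamma_0/4}).$$

For such $i$, Lemma 6.1 shows that $\|g_{i\alpha}(\bar z)-\bar g_{i\alpha}\|\le C\ell^{-\gamma_0/12}$. The remaining sites form a fraction at most $C\ell^{-1/3}$ of all sites, and there we use (4.3). Combining this with (4.6), we get

$$[\![c-\bar c]\!]^2+[\![s-\bar s]\!]^2+L^{-3}\,\mathbb E\|\Sigma-\bar\Sigma\|_{HS}^2\le C\Delta^2+C_*\varepsilon^2.\tag{6.1}$$

**Step 2: The strain.** Let $\bar P=\bar{\mathbf b}\bar w+\Lambda^{-1}\bar s$, so that $\bar w=\bar E+\Pi^\oplus\bar P$. By (4.4) and translation invariance in each cube,

$$\mathbb E\,\mathsf A\bar P=\bar p:=\bar E-\Lambda^{-1}(\bar E+\bar\sigma).$$

Since $\Pi^\oplus\bar p=0$, the residual $\mathsf r=\bar w-E-\Pi(\bar P+\Lambda^{-1}F)$ equals

$$\mathsf r=(\Pi^\oplus-\Pi)(\bar P-\bar p)+(\bar E-E-\Pi\bar E)+\Lambda^{-1}\Pi(\bar E+\bar\sigma-F).$$

Translation invariance gives $[\![(\bar P-\bar p)1_S]\!]^2\le C_*\ell^{-1/3}$. Proposition 5.1 gives $[\![\mathsf A(\bar P-\bar p)]\!]^2\le C_*\rho_1^{-2}$. By Lemma 6.1, therefore, $[\![\mathsf r]\!]\le C_*\varepsilon$.

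Subtracting from (4.1), we find

$$(1-\Pi\mathbf b)(w-\bar w)=\Pi\big((\mathbf b-\bar{\mathbf b})\bar w+\Lambda^{-1}(s-\bar s)\big)-\mathsf r .$$

Together with (6.1), this yields

$$[\![w-\bar w]\!]^2\le CM^2[\![(1+\bar Y)\delta]\!]^2+C_*\varepsilon^2.\tag{6.2}$$

**Step 3: Conclusion.** Itô's formula, (6.1), (6.2) and (5.1) give

$$\frac d{dt}\Delta^2\le CM^2(1+\lambda K^2)\Delta^2+C_*(\varepsilon^2+e^{-\lambda/2}),\qquad\Delta(0)\le C\varepsilon.$$

Choose $\lambda=4\log(1/\varepsilon)$. By (5.7), we obtain $\Delta^2\le C_*\varepsilon^{3/2}$. Inserting this into (6.1) and (6.2), and using (5.1) with the same $\lambda$, finishes the proof. $\square$

*Proof of Theorem 3.1.* Let $z$ be the rheometer of side $L\ge\ell$, and give every cube the same parameters $(E,x)$. Then $F=\mathsf d=0$, and $\bar E$ and $\bar\sigma$ are constant in space. Hence $\varepsilon=\ell^{-\gamma_0/12}$, and Proposition 6.2 gives
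$$\mathcal W_2(f_t^L,f^\ell_t)\le[\![z-\bar z]\!]\le C_*\ell^{-\gamma_0/24}.$$

Step 2 of its proof concerns a single time. It remains valid when $E(t)$ is replaced by any trace-free $A$ with $|A|\le M$ in the definitions of $w$, $\bar w$, $\bar E$ and $\bar\sigma$. By (4.4),

$$\big|(\mu_t^L-\mu^\ell_t)A+\sigma_t^{e,L}-\sigma^{e,\ell}_t\big|\le C_*\ell^{-\gamma_0/24}\qquad\text{for all such }A.$$

So all three sequences are Cauchy, with the stated rate. The bounds of Lemma 5.2 and (5.10) are uniform in $\ell$. They pass to the limit and give continuity. $\square$

## 7 Passage to the limit for inhomogeneous flows

### 7.1 Existence for the limit system

Put $\alpha(t)=\frac12-\frac t{4T}$. Let $\mathcal K$ be the closed convex set of continuous trace-free fields $E$ on $[0,T]\times\mathbb T^3$ such that

$$|E|\le M,\qquad|E(t,x)-E(t,x')|\le M|x-x'|^{\alpha(t)}.$$

For $E\in\mathcal K$, evaluate $\mu_t$ and $\sigma^e_t$ at $(E(\cdot,x),x)$. In (5.8), take $\lambda=4\log(1/|x-x'|)$. The exponents combine to give

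$$\Delta(t)\le Ce^{CM^2T}|x-x'|^{\alpha(t)}.$$

By (5.9) and (5.7),

$$\|\mu_t\|_{C^{\alpha(t)}}+\|\sigma^e_t\|_{C^{\alpha(t)}}\le C\phi\,e^{CM^2T}\le C.\tag{7.1}$$

The last constant does not depend on $M$ or $r$.

For each $t$, let $u(t)$ be the divergence-free solution of mean zero of the linear problem

$$\Pi\big((1+\mu_t)\nabla u+\sigma_t^e-F\big)=0.$$

It exists because $\mu_t\ge0$. We use the Schauder estimate for Stokes systems with Hölder coefficients [GM82]: for $\alpha\in[\frac14,\frac12]$, $\|\nabla u\|_{C^\alpha}$ is at most $\|\sigma^e_t-F\|_{C^\alpha}$ times a constant that depends only on a bound for $\|\mu_t\|_{C^\alpha}$.

By (7.1), $\|\nabla u(t)\|_{C^{\alpha(t)}}\le M_0$, where $M_0$ depends only on the data. We now fix $M=\max(1,M_0)$.

By Lemma 5.2, (5.10) and the energy estimate, $\nabla u(t)\in L^2$ depends uniformly continuously on $(t,E)$. Interpolation with the $C^{1/4}$ bound gives the same in the uniform norm. Thus $E\mapsto\nabla u$ is a continuous map from $\mathcal K$ into a compact subset of $\mathcal K$. Schauder's fixed point theorem gives a solution of (1.2) with $\nabla u\in\mathcal K$.

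### 7.2 Proof of Theorem 3.2

Let $u$ be the solution just constructed, and let $\ell$ be the largest power of two not exceeding $L^{1/2}$. In each cube choose a point $x_\square$, and put $E_\square=\nabla u(\cdot,x_\square)$.

Let $F_L$ be the cellwise average of $F$. The process $z$ in (2.3) has the law of the solution of (4.2) with $E=0$, forcing $F_L$, and the additional drift
$$\mathsf d_i=\Omega_i[u^{F-F_L}]^\times R_i.$$
The energy estimate gives $[\![\nabla u^{F-F_L}]\!]+[\![\mathsf d]\!]\le C_*/L$.

The projection $\Pi$ commutes with the dilation. Moreover, $\Pi\nabla u=\nabla u$ and $\Pi(\nabla u+\sigma-F)=0$. By Theorem 3.1, (5.9), (5.10) and the Hölder continuity of $\nabla u$, the number $\varepsilon$ in Proposition 6.2 is bounded by $C_*$ times a fixed negative power of $n$. Hence, for some $\kappa>0$ and all large $n$,

$$\sup_{t\le T}\big([\![z-\bar z]\!]+[\![w-\bar w]\!]\big)\le C_*n^{-\kappa}.\tag{7.2}$$

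*The velocity.* Consider $n^{-1}\sum_i\Psi(x_i):\Gamma_i$. By (2.1), $\int_{\mathbb T^3}|\nabla U\tau|^2=n^{-1}\tau\cdot\mathcal M\tau$. So the martingale part has quadratic variation at most $2\theta T\|\Psi\|_\infty^2/n$. The drift is

$$\frac1n\sum_i\Psi(x_i):\int_{Q_i}w+O(1/L).$$

By (7.2), we may replace $w$ by $\bar w$. At a cost $C_*\ell/L$, we may then replace $\Psi(x_i)$ by $\Psi(x_\square)$. The mean of $\bar w$ over $\square$ is exactly $\nabla u(t,x_\square)$. What remains is a Riemann sum for $\int\Psi:\nabla u$, and the first estimate in (ii) follows.

*The particles.* Similarly, we may replace $\Phi(x_i,z_i)$ by $\Phi(x_\square,\bar z_i)$. The cubes are independent, so the resulting average has variance at most $C_*(\ell/L)^3$. Its expectation is the average over the cubes of $\int\Phi(x_\square,\cdot)\,df^\ell_t[E_\square,x_\square]$. Theorem 3.1 and (5.10) give the second estimate in (ii), after decreasing $\kappa$.

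*Uniqueness.* Let $u$ be any solution whose gradient is continuous and bounded by $M$. The same argument gives $\varepsilon\to0$, and hence the convergence in (ii) without a rate. The microscopic system does not depend on the choice of $u$, so $\nabla u$ is uniquely determined. $\square$

## Appendix A. Proof of Proposition 3.3

Condition (3.2) holds for small $r$. For a constant trace-free $A$, the field $v_A$ of Subsection 4.1 is linear with gradient $A$.

After rescaling by $1/r$, the cell problems are posed in domains that exhaust $\mathbb R^3$. Any divergence-free field in $\dot H^1(\mathbb R^3)$ can be approximated by compactly supported divergence-free fields that agree with it near the particle. So the minimizers converge strongly to those of the whole-space problems, and

$$\phi^{-1}\langle A,qA'\rangle\to A:q_\infty A',\qquad JA\to J_\infty A,\qquad\phi m\to m_\infty .$$

By the $C^2$ bounds of Lemma 4.1, these limits hold in $C^1(Z)$.

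In a rheometer, (4.5) gives $\mathbb E|w_0-E|^2\le CM^2\phi^2$. In (4.2), the terms of $c_0$ that contain $g$ carry a factor $\theta=O(\phi)$, and the part of the noise driven by $W$ is of size $\sqrt\theta$. The equation for $z_0$ is thus an $o(1)$ perturbation of the single-particle equation, whose coefficients are Lipschitz. By Gronwall's inequality, $z_0(t)\to(y,R(t))$ in mean square, uniformly in $\ell$ and $t\le T$.

In (4.4), we have $q(w-E)=O(\phi^2)$ in mean square. The last term in the definition of $s$ is also $O(\phi^2)$. This proves the first formula.

For a body of revolution, Bretherton's formula [Bre62] reads

$$J_\infty A=\omega(A)+\beta\,\xi\times A^{\mathrm{sym}}\xi,$$

where $\omega(A)$ is the axial vector of the skew part of $A$. On functions of $\xi$ we have $\partial=\xi\times\nabla_\xi$ and $\partial\cdot\partial=\Delta_\xi$. Also, $\xi\times A^{\mathrm{sym}}\xi=\frac12\partial(\xi\cdot A\xi)$, and $\xi\cdot A\xi$ is a spherical harmonic of degree two. Therefore

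$$-\sum_\alpha\partial_\alpha(J_\infty A)_\alpha=-\frac\beta2\Delta_\xi(\xi\cdot A\xi)=\beta\,(3\xi\otimes\xi-\mathrm{Id}):A ,$$

which proves the second formula. $\square$
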